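# Convergence of tail ratios for randomly stopped sums implies convolution equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a distribution on $[0,\infty)$ and let $\tau$ be a counting random variable with $\mathbf P\{\tau\ge2\}>0$. We show that $\overline{F^{*\tau}}(x)/\overline F(x)$ can have a finite limit only if $F$ belongs to a class $\mathcal S(\gamma)$ or to its lattice counterpart. No regularity of $F$ and no moment condition on $\tau$ is assumed. The case $\tau=2$ settles a conjecture of Foss and Korshunov. For heavy-tailed $F$, we also bound the lower limit of the ratio from both sides, for every $\tau$.

## 1. Introduction

Consider independent copies $\xi_1,\xi_2,\ldots$ of a random variable $\xi\ge0$ whose distribution $F$ satisfies $\overline F(x)=\mathbf P\{\xi>x\}>0$ for every $x$. Write $S_n=\xi_1+\cdots+\xi_n$. For a random variable $\tau\in\{0,1,\ldots\}$ independent of the summands, $F^{*\tau}$ stands for the law of $S_\tau$. Our subject is the ratio
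$$\frac{\overline{F^{*\tau}}(x)}{\overline F(x)},\qquad x\to\infty. \tag{1}$$

Set $\varphi(\gamma)=\mathbf Ee^{\gamma\xi}$ and $\widehat\gamma=\sup\{\gamma:\varphi(\gamma)<\infty\}$; the distribution $F$ is *heavy-tailed* if $\widehat\gamma=0$. It belongs to the *convolution equivalent* class $\mathcal S(\gamma)$, $\gamma\ge0$, if $\varphi(\gamma)<\infty$ and
$$\overline F(x+h)\sim e^{-\gamma h}\overline F(x)\ \text{ for all }h,\qquad \overline{F*F}(x)\sim2\varphi(\gamma)\overline F(x). \tag{2}$$
The members of $\mathcal S(0)$ are the subexponential distributions. We call $F$ *lattice* if it is concentrated on a set $r+d\mathbf Z$; the largest such $d$ is its *span*. Such an $F$ belongs to $\mathcal S_{\rm lattice}(\gamma)$ if $\varphi(\gamma)<\infty$ and, as $x\to\infty$ in $r+d\mathbf Z$,
$$F\{x+d\}\sim e^{-\gamma d}F\{x\},\qquad F*F\{x+r\}\sim2e^{-\gamma r}\varphi(\gamma)F\{x\}.$$

Classical results of Chover, Ney and Wainger [1] and Embrechts and Goldie [6] show that (1) converges for $F\in\mathcal S(\widehat\gamma)$, provided
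$$\varphi(\widehat\gamma)<\infty\quad\text{and}\quad\mathbf E(\varphi(\widehat\gamma)+\varepsilon)^\tau<\infty\ \text{ for some }\varepsilon>0. \tag{3}$$
In the opposite direction, Denisov, Foss and Korshunov [3, Theorem 3] proved the following.

**Theorem A.** *If* (3) *holds and* (1) *has a limit $c$, then $c=\mathbf E\tau\varphi^{\tau-1}(\widehat\gamma)$.*

Theorem A identifies the limit, but for $\widehat\gamma>0$ it does not tell which distributions have one. Rogozin and Sgibnev [10] obtained $F\in\mathcal S(\gamma)$ from the convergence of $\overline{F*F}/\overline F$ by assuming the first relation in (2); see Pakes [9] and Watanabe [12] for related work on random sums and infinitely divisible laws. Foss and Korshunov [7, Theorem 7] weakened that assumption to
$$\liminf_{x\to\infty}\overline F(x-y)/\overline F(x)\ge e^{\widehat\gamma y}\quad\text{for all }y>0.$$
They conjectured that it can be dropped [7, Conjecture 1]. We are not aware of an earlier solution. Note that regularity of a convolution does not in general pass to its factors: Watanabe [13] showed that $\mathcal S(\gamma)$, $\gamma>0$, is not closed under convolution roots.

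Our main result describes $F$ for every counting variable, without (3).

**Theorem 1.** *Let $\mathbf P\{\tau\ge2\}>0$, and let* (1) *have a finite limit. Then $\widehat\gamma<\infty$ and $\varphi(\widehat\gamma)<\infty$. Moreover:*

(i) *if $F$ is non-lattice or $\widehat\gamma=0$, then $F\in\mathcal S(\widehat\gamma)$;*

(ii) *if $F$ is lattice and $\widehat\gamma>0$, then $F\in\mathcal S_{\rm lattice}(\widehat\gamma)$.*

The condition on $\tau$ is necessary, since (1) is constant when $\tau\le1$. For non-lattice $F$ and under (3), it follows that (1) has a finite limit *if and only if* $F\in\mathcal S(\widehat\gamma)$.

Taking $\tau=2$ proves the Foss–Korshunov conjecture for all non-lattice distributions. For lattice distributions its wording has to be amended as in (ii). Indeed, if $F\{n\}$ is proportional to $n^{-2}e^{-n}$, $n\ge1$, then $\overline{F*F}/\overline F$ converges, while $\overline F(x+1/2)/\overline F(x)$ does not.

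Without (3), the limit may exceed the constant in Theorem A. For example, if $\overline F(x)\sim\mathbf P\{\tau>x\}\sim x^{-2}$, then it equals $\mathbf E\tau+(\mathbf E\xi)^2$; see [5]. Our second result bounds this excess for heavy-tailed $F$, whether or not a limit exists.

The lower limit of (1) is known to equal $\mathbf E\tau$ if $\mathbf E\xi=\infty$ (Rudin [11]). For heavy-tailed $F$, the same is true if $\tau$ is light-tailed [3, Theorem 2], or if $\mathbf P\{b\tau>x\}=o(\overline F(x))$ for some $b>\mathbf E\xi$ [4, Theorem 1]. For summands with finite mean, these two results are contained in the following one.

**Theorem 2.** *Let $F$ be heavy-tailed and $0<b'<\mathbf E\xi<b<\infty$. Then, for every $\tau$,*
$$\mathbf E\tau+\liminf_{x\to\infty}\frac{\mathbf P\{b'\tau>x\}}{\overline F(x)}\le\liminf_{x\to\infty}\frac{\overline{F^{*\tau}}(x)}{\overline F(x)}\le\mathbf E\tau+\limsup_{x\to\infty}\frac{\mathbf P\{b\tau>x\}}{\overline F(x)}.$$
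*More generally, the middle term is at most $\mathbf E\tau+\ell$ whenever $\mathbf P\{b\tau>x\}\le\ell\,\overline F(x)+O(e^{-\varepsilon x})$ for some $\ell\ge0$ and $\varepsilon>0$.*

In the example above, the two bounds meet as $b',b\to\mathbf E\xi$. We do not claim an exact formula for the lower limit in general, and we do not treat summands of both signs.

Theorem 1 is proved in Sections 2–5, with Theorem A as the only result taken from the papers above. Theorem 2 is proved in Section 6. Sections 7 and 8 give applications.

## 2. Preliminary results

The hypotheses of Theorem 1 are in force throughout Sections 2–5, and $c$ denotes the limit of (1). We abbreviate
$$H=F^{*\tau},\qquad p_n=\mathbf P\{\tau=n\},\qquad\gamma=\widehat\gamma,\qquad\varphi=\varphi(\widehat\gamma).$$
The constant $C$ may change from line to line. The first lemma collects standard facts; its part (iii) uses the change of measure from [3, Lemma 3].

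**Lemma 1.** (i) *For some $C_0\ge1$, we have $\overline H\le C_0\overline F$ and $\overline{F^{*k}}\le C_0^k\overline F$ on $\mathbf R$, for all $k\ge0$.*

(ii) *We have $\gamma<\infty$ and $\overline F(x)=e^{-\gamma x+o(x)}$. For every $\varepsilon>0$,*
$$\overline F(x-t)\le C_\varepsilon e^{(\gamma+\varepsilon)t}\overline F(x),\qquad x\in\mathbf R,\ t\ge0. \tag{4}$$

(iii) *We have $c\ge\mathbf E\tau\varphi^{\tau-1}$. In particular, $c>0$, $\varphi<\infty$ and $\mathbf E\varphi^\tau<\infty$.*

**Proof.** The ratio $\overline H/\overline F$ is bounded, and $\overline H\ge\mathbf P\{\tau\ge2\}\overline{F*F}$. This gives (i) by induction on $k$.

Next, $\overline F(x)\overline F(y)\le\overline{F*F}(x+y)\le C\overline F(x+y)$. Thus $-\ln(\overline F/C)$ is subadditive and locally bounded, so $-x^{-1}\ln\overline F(x)$ has a finite limit. This limit must be $\gamma$. Now (4) follows from $\overline F(x-t)\le C\overline F(x)/\overline F(t)$.

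For (iii), take $\beta\in(0,\gamma)$, or $\beta=0$ if $\gamma=0$, and let $c'>c$. For large $x$, integration by parts turns $\overline H\le c'\overline F$ into
$$\sum_np_n\mathbf E\{e^{\beta S_n};S_n>x\}\le c'\,\mathbf E\{e^{\beta\xi};\xi>x\}.$$
The $n$th expectation on the left is at least $n(\mathbf E\{e^{\beta\xi};\xi\le x\})^{n-1}\mathbf E\{e^{\beta\xi};\xi>x\}$. Let $x\to\infty$, $c'\downarrow c$ and $\beta\uparrow\gamma$. ∎

Define the probability measure $G(dy)=e^{\gamma y}F(dy)/\varphi$, and let $N(B)=\#\{i\le\tau:\xi_i\in B\}$.

**Lemma 2.** *For every Borel set $B$ and every $\theta>0$, there exists $\delta>0$ such that, for every $L>0$,*
$$\lim_{m\to\infty}\sup_x\frac{\mathbf P\{S_\tau>x,\ \tau>m,\ N(L,\infty)\le\delta\tau,\ |N(B)-\tau G(B)|>\theta\tau\}}{\overline F(x)}=0.$$

**Proof.** Treat the two signs of $N(B)-\tau G(B)$ separately. Put
$$w(y)=\exp\{\pm4\theta(\mathbf 1_B(y)-G(B))-4\theta^2\},\qquad\rho=e^{-\theta^2}.$$
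Then $w\le e^{4\theta}$, and $\int w\,dG\le\rho^2$ by Hoeffding's lemma. With $\varepsilon=\theta^2/L$, we get $\int_{[0,L]}w(y)e^{(\gamma+\varepsilon)y}F(dy)\le\varphi\rho$.

On the event in question, $\prod_{i\le\tau}w(\xi_i)\ge1$. Given $\tau=n$, apply Lemma 1(i) to the $k$ summands exceeding $L$, and then (4) with $t$ equal to the sum of the others. The conditional probability of the event is at most
$$C_\varepsilon\overline F(x)\sum_{k\le\delta n}\binom nk(C_0e^{4\theta})^k(\varphi\rho)^{n-k}\le C_\varepsilon\overline F(x)(\varphi\rho)^n\sum_{k\le\delta n}\binom nkC_1^k,$$
where $C_1=C_0e^{4\theta}/\rho$ does not depend on $L$. The last sum is at most $(C_1/z)^{\delta n}(1+z)^n$ for any $z\in(0,1)$. Choosing $z$ and then $\delta$ small makes it at most $\rho^{-n/2}$. Since $\mathbf E\varphi^\tau<\infty$, the lemma follows. ∎

## 3. Uniform exponential decay of the tail

Inequality (4) says that the tail never falls much faster than at rate $\gamma$. The central step of the paper is the opposite bound.

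**Proposition 1.** *If $0<\beta<\gamma$, then $\overline F(y+t)\le C_\beta e^{-\beta t}\overline F(y)$ for all $y,t\ge0$.*

The idea is to consider a record violation of this bound, at a level $x$ and over a length $s$. On $\{S_\tau>x\}$ there are, with non-negligible probability, two large summands. Lowering the first by $s$ already accounts for almost all of $\overline H(x-s)$. Lowering the second produces additional mass, which is impossible.

**Proof.** Put $\lambda=\gamma-\beta$ and $f(y)=e^{\beta y}\overline F(y)$. Suppose that
$$K=K(X)=\sup_{0\le y\le z\le X}f(z)/f(y)\to\infty\quad\text{as }X\to\infty.$$
All limits in this proof are taken as $X\to\infty$. Choose $0\le s\le x\le X$ with $f(x)/f(x-s)\sim K$, and put $\kappa=Ke^{-\beta s}$. Then
$$\overline F(y+t)\le Ke^{-\beta t}\overline F(y)\quad(y,t\ge0,\ y+t\le x),\qquad\overline F(x)\sim\kappa\overline F(x-s). \tag{5}$$
Since $f(x)/f(x-s)\le e^{\beta s}$, we have $s\to\infty$. Since $\ln f(y)=-\lambda y+o(x)$ uniformly in $y\in[0,x]$, we have $s=o(x)$.

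By (5),
$$\overline F(x-t)\le(1+o(1))e^{\beta t}\overline F(x)\quad\text{uniformly in }t\in[0,s]. \tag{6}$$
For $s\le t\le3s$, use (4) with $\varepsilon=\lambda/8$ to get
$$\overline F(x-t)\le Ce^{(\gamma+\varepsilon)(t-s)+\beta s}\overline F(x)\le Ce^{(\gamma-\lambda/4)t}\overline F(x).$$
Let $\mathbf Q=\mathbf P\{\,\cdot\mid S_\tau>x\}$. As $S_\tau-\xi_i\le S_\tau$, these two estimates give, for all $i$ and all Borel $B\subset[0,3s]$,
$$\mathbf Q\{\tau\ge i,\ \xi_i\in B\}\le\int_B\frac{\overline H(x-y)}{\overline H(x)}F(dy)\le C\int_Be^{-\lambda y/4}G(dy). \tag{7}$$
Given $\tau$, the summands are exchangeable under $\mathbf Q$. In particular, $\mathbf E_{\mathbf Q}(N(B)/\tau)=\mathbf Q\{\xi_1\in B\}$. Write $N=N(3s,\infty)$.

*Step 1. For every $\varepsilon>0$, there is $q>0$ with $\limsup\mathbf Q\{N<q\tau\}\le3\varepsilon$.*

Take a bounded interval $B$ with $G(B)>0$, so far to the right that (7) and Markov's inequality give $\mathbf Q\{N(B)\ge\tau G(B)/2\}\le\varepsilon$. Let $\delta$ be given by Lemma 2 with $\theta=G(B)/2$. By (7) again, there is $L$ with $\mathbf Q\{N(L,3s]\ge\delta\tau/2\}\le\varepsilon$. Finally, choose $m$ so that the event in Lemma 2 has $\mathbf Q$-probability at most $\varepsilon$.

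Outside these three events, either $\tau>m$ and $N>\delta\tau/2$, or $\tau\le m$. In the latter case some summand exceeds $x/m>3s$, so $N\ge\tau/m$.

*Step 2. We have $\liminf\mathbf Q\{\tau\ge2,\ \xi_1>3s,\ \xi_2>3s\}>0$.*

On $\{q\tau\le N\le1\}$ we have $\tau\le1/q$. By (7), the $\mathbf Q$-probability that $\tau\le1/q$ and some summand lies in $(L,3s]$ is arbitrarily small for large $L$. For fixed $n$ and $L$, inequality (6) gives
$$\mathbf P\{S_n>x,\ \xi_1,\ldots,\xi_{n-1}\le L\}\le(1+o(1))\varphi^{n-1}(\beta)\overline F(x).$$
Hence
$$\limsup\mathbf Q\{q\tau\le N\le1\}\le\mathbf E\tau\varphi^{\tau-1}(\beta)/c<1,$$
by Lemma 1(iii) and $\varphi(\beta)<\varphi$. This bound does not depend on $q$. Step 1 therefore gives $\liminf\mathbf Q\{N\ge2,\ N\ge q\tau\}>0$ for small $q$. On this event $N(N-1)/(\tau(\tau-1))\ge q^2/2$, and exchangeability completes the step.

*Step 3.* On $\{\tau\ge i\}$, put $Y_i=\max(3s,\ x-S_\tau+\xi_i)\in[3s,x]$. This variable does not depend on $\xi_i$, and $\kappa\overline F(Y_i-s)\ge\overline F(Y_i)$ by (5). We claim that
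$$\mathbf E\{\kappa\overline F(Y_i-s)-\overline F(Y_i);\ \tau\ge i\}=o(\overline F(x)),\qquad i=1,2. \tag{8}$$

Let $A_i=\{\tau\ge i,\ \xi_1,\ldots,\xi_{i-1}\le s\}$. Then
$$\begin{aligned}\mathbf E\{\overline F(Y_i-s);A_i\}&=\mathbf P\{A_i,\ \xi_i>2s,\ S_\tau>x-s\},\\ \mathbf E\{\overline F(Y_i);A_i\}&=\mathbf P\{A_i,\ \xi_i>3s,\ S_\tau>x\}.\end{aligned}$$
The events in the first line are disjoint, so their probabilities add up to at most $\overline H(x-s)$.

Those in the second line add up to $(1-o(1))\overline H(x)$. Indeed, given $\tau$ and $N\ge q\tau$, the $\mathbf Q$-probability that none of the first $j$ summands exceeds $3s$ is at most $(1-q)^j$. For fixed $j$, the $\mathbf Q$-probability that one of them lies in $(s,3s]$ tends to zero by (7). It remains to use Step 1.

Since $\kappa\overline H(x-s)\sim\overline H(x)$, we obtain
$$\sum_i\mathbf E\{\kappa\overline F(Y_i-s)-\overline F(Y_i);A_i\}=o(\overline F(x)).$$
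All terms are non-negative. This proves (8) for $i=1$, and the case $i=2$ follows by symmetry.

*Step 4.* Call $y\in[3s,x]$ *marked* if $2\overline F(y)\ge\kappa\overline F(y-s)$. By (8),
$$\mathbf E\{\overline F(Y_2);\ \tau\ge2,\ Y_2\text{ is not marked}\}=o(\overline F(x)). \tag{9}$$
Define $t_0$ by $e^{\beta t_0}=4$. For marked $y$, (5) gives
$$\overline F(y+t)\le Ke^{-\beta(s+t)}\overline F(y-s)\le2e^{-\beta t}\overline F(y),\qquad0\le t\le x-y. \tag{10}$$
It also gives $\kappa\overline F(y-s-t_0)\ge4\overline F(y)$, whence
$$\kappa F(y-s-t_0,\,y-s]\ge\overline F(y). \tag{11}$$
Let $\Phi$ be the union of the intervals $(y-s-t_0,y-s]$ over all marked $y$. Then $\Phi\subset(s,x]$ for large $X$.

For some $q_1>0$ and all large $X$,
$$\begin{aligned}q_1\overline F(x)&\le\mathbf E\{\overline F(Y_2);\ \tau\ge2,\ \xi_1>3s,\ Y_2\text{ is marked}\}\\&\le\kappa\,\mathbf P\{\tau\ge2,\ \xi_1>3s,\ \xi_2\in\Phi,\ S_\tau>x-s-t_0\}\\&\le\kappa\,\mathbf E\{\overline F(Y_1-s-t_0);\ \tau\ge2,\ \xi_2\in\Phi\}\\&\le C\,\mathbf E\{\overline F(Y_1);\ \tau\ge2,\ \xi_2\in\Phi\}+o(\overline F(x))\\&\le C\,\mathbf P\{\tau\ge2,\ \xi_2\in\Phi,\ S_\tau>x\}+o(\overline F(x)).\end{aligned}\tag{12}$$
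The first line uses Step 2 and (9), the second uses (11), the third integrates out $\xi_1$, and the fourth uses (4) and (8).

We now show that the last probability is $o(\overline F(x))$. Fix $t>0$. For large $X$, the set $\Phi$ does not meet $(y,y+t]$ for any marked $y$. Otherwise there are marked $y,y'$ with $y<y'-s<y+t+t_0$. Then, by (4),
$$\overline F(y')\ge\frac\kappa2\overline F(y'-s)\ge\frac{\kappa}{C_t}\overline F(y)\ge\frac{\kappa^2}{2C_t}\overline F(y-s),$$
where $C_t$ does not depend on $X$. But $y'-(y-s)>2s$, so (5) gives $\overline F(y')\le K^{-1}\kappa^2\overline F(y-s)$. This is impossible when $K>2C_t$.

Hence, by (10), $F(\Phi\cap(y,\infty))\le2e^{-\beta t}\overline F(y)$ for all marked $y$; if $y+t>x$, the intersection is empty. Using (7) to discard $\xi_2\in(s,3s]$, and then (9), we find
$$\begin{aligned}\mathbf P\{\tau\ge2,\ \xi_2\in\Phi,\ S_\tau>x\}&=\mathbf E\{F(\Phi\cap(Y_2,\infty));\ \tau\ge2\}+o(\overline F(x))\\&\le2e^{-\beta t}\overline H(x)+o(\overline F(x)).\end{aligned}$$
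For large $t$, this contradicts (12). ∎

## 4. Ratios of shifted tails

**Proposition 2.** *If $F$ is non-lattice or $\gamma=0$, then $\overline F(x+h)\sim e^{-\gamma h}\overline F(x)$ for every $h$. If $F$ is lattice with span $d$, then this holds for $h=d$.*

The proof is a maximum principle of Choquet–Deny type [2]. Its Step 2 is in the spirit of the ratio limit theorem of Kingman and Orey [8].

**Proof.** Fix $\Delta>0$. Let $\eta$ be uniform on $[0,\Delta]$ and independent of everything else. Put $T(x)=\mathbf P\{\xi+\eta>x\}$ and $T_H(x)=\mathbf P\{S_\tau+\eta>x\}$. By Lemma 1,
$$\overline F\le T\le C\overline F,\qquad T_H\sim cT,\qquad T_H\le CT,\qquad|T'|+|T_H'|\le CT\ \text{ a.e.}$$
Let $y_1\ne y_2$ be points of the support of $F$, and let $h=y_2-y_1$, which may have either sign. We shall prove that
$$\kappa:=\limsup_{x\to\infty}T(x+h)/T(x)\le e^{-\gamma h}. \tag{13}$$

Suppose not. Since $\ln T$ is Lipschitz, there is a sequence $x_j\to\infty$ attaining $\kappa$ along which $T(x_j+t)/T(x_j)\to V(t)$ locally uniformly. The function $V$ is positive, continuous and non-increasing. The function
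$$W(t)=\kappa V(t)-V(t+h)$$
is non-negative, and $W(0)=0$. Fix $n_0\ge2$ with $p_{n_0}>0$. Steps 1–3 show that
$$\mathbf EW(-S_{n_0-1})=0. \tag{14}$$
Write $T^L_{n,k}(x)=\mathbf P\{\tau=n,\ N(L,\infty)=k,\ S_\tau+\eta>x\}$.

*Step 1: a positive fraction of large summands.* Put
$$e(L)=\sup_{y\ge L}T(y+h)/T(y)-\kappa+\overline F(L)V(-L).$$
Fatou's lemma and $\overline{F*F}\le C\overline F$ give $\int V(-y)F(dy)<\infty$. As $V(-y)$ is non-decreasing in $y$, it follows that $e(L)\to0$ as $L\to\infty$.

Let $T^L(y)=\mathbf P\{\xi>L,\ \xi+\eta>y\}$ and $b=\Delta+|h|$. Since $T^L=T$ on $[L+\Delta,\infty)$,
$$T^L(y+h)\le(\kappa+e(L))T^L(y)+\overline F(L)\mathbf 1\{y<L+b\}\quad\text{for all }y.$$
For $k\ge1$, exchangeability gives
$$T^L_{n,k}(x)=\frac nk\,\mathbf E\{T^L(x-S_\tau+\xi_1);\ \tau=n,\text{ exactly }k-1\text{ of }\xi_2,\ldots,\xi_n\text{ exceed }L\}.$$
Also, $\mathbf P\{\tau\ge1,\ S_\tau-\xi_1>x-L-b\}\le CT(x-L)$. Consequently, for any $M\ge1$ and any set $I$ of pairs $(n,k)$ with $1\le k\le n\le Mk$,
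$$\limsup_{j\to\infty}\frac1{T(x_j)}\sum_{(n,k)\in I}\bigl(T^L_{n,k}(x_j+h)-\kappa T^L_{n,k}(x_j)\bigr)\le CMe(L). \tag{15}$$

*Step 2: a small fraction of large summands.* Fix $\varepsilon\in(0,1)$, and let $B_i=(y_i-\varepsilon,y_i+\varepsilon)$, $i=1,2$. Take $\delta\in(0,1)$ for which Lemma 2 holds for both sets, with $\theta=\varepsilon\min_iG(B_i)$. Let $L>\max_iy_i+1$, and put
$$R=\{\tau>m,\ N(L,\infty)\le\delta\tau\},\qquad U(z)=\mathbf P\{R,\ S_\tau+\eta>z\}.$$
If $m$ is large enough, depending on $L$, then exchangeability and Lemma 2 give, uniformly in $z$,
$$\mathbf P\{R,\ \xi_1\in B_i,\ S_\tau+\eta>z\}=G(B_i)\bigl(U(z)+O(\varepsilon)T(z)\bigr).$$
The implied constant does not depend on $\varepsilon$, $L$ or $m$. The event $R$ is unaffected when $\xi_1$ is changed within $[0,L]$. Therefore
$$\frac{\mathbf P\{R,\ \xi_1\in B_2,\ S_\tau+\eta>x+h\}}{F(B_2)}\le\frac{\mathbf P\{R,\ \xi_1\in B_1,\ S_\tau+\eta>x-2\varepsilon\}}{F(B_1)}.$$
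Moreover,
$$\frac{F(B_2)G(B_1)}{F(B_1)G(B_2)}\le e^{-\gamma h+2\gamma\varepsilon},\qquad U(x-2\varepsilon)-U(x)\le T_H(x-2\varepsilon)-T_H(x)\le C\varepsilon T(x).$$
Since $\kappa>e^{-\gamma h}$, these estimates yield
$$U(x+h)\le\kappa U(x)+C\varepsilon T(x). \tag{16}$$

*Step 3: proof of* (14). Given $\varepsilon$, choose in turn $\delta$ as in Step 2, a large $L$ with $e(L)\le\varepsilon\delta$, a large $m\ge n_0$ for which (16) holds, and $L'>1/\varepsilon$ with $e(L')\le\varepsilon/m$. Decompose
$$T_H=U+\sum_{n>m,\ k>\delta n}T^L_{n,k}+\sum_{n\le m,\ k\ge0}T^{L'}_{n,k}.$$
In the last sum, the terms with $k=0$ vanish at large arguments, and the term $(n_0,1)$ is eventually
$$n_0p_{n_0}\mathbf E\{T(x-S_{n_0-1});\ \xi_1,\ldots,\xi_{n_0-1}\le L'\}.$$
Apply (15) or (16) to all the other terms. Since $T_H(x_j+h)-\kappa T_H(x_j)=o(T(x_j))$, we get
$$n_0p_{n_0}\mathbf E\{W(-S_{n_0-1});\ \xi_1,\ldots,\xi_{n_0-1}\le L'\}\le C\varepsilon.$$
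Letting $\varepsilon\downarrow0$ gives (14).

*Step 4: conclusion.* The points $z=(n_0-1)y_1$ and $z+h$ lie in the support of $S_{n_0-1}$. By (14) and continuity, $W(-z)=W(-z-h)=0$. The same argument applies at any zero $t$ of $W$, with $x_j+t$ in place of $x_j$. Thus $W(-kz-ih)=0$ for $0\le i\le k$, and so
$$V(-kz)=\kappa^kV(-kz-kh)\quad\text{for all }k\ge1.$$
On the other hand, (4) and Proposition 1 (or monotonicity, if $\gamma=0$) give
$$V(t+u)\le C_\varepsilon e^{-\gamma u+\varepsilon|u|}V(t)\quad\text{for all real }t,u\text{ and all }\varepsilon>0.$$
Take $u=kh$, let $k\to\infty$, and then let $\varepsilon\downarrow0$. We obtain $\kappa\le e^{-\gamma h}$, a contradiction. This proves (13).

Applying (13) to $\pm h$ gives $T(x+h)\sim e^{-\gamma h}T(x)$. The numbers $h$ with this property form a group, which is closed because $\ln T$ is Lipschitz.

If $F$ is non-lattice, this group is $\mathbf R$ for every $\Delta$. It remains to let $\Delta\downarrow0$ in $T(x+\Delta)\le\overline F(x)\le T(x)$.

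If $F$ has span $d$, the group contains $d$. Take $\Delta=d$. Then $T(x+d)=\overline F(x)$ at lattice points $x$, and $\overline F$ is constant between them. This gives the assertion for $h=d$. When $\gamma=0$, it extends to all $h$ by monotonicity. ∎

## 5. Proof of Theorem 1

It remains to find the asymptotics of $\overline{F*F}$. We make a new choice of the independent variable $\eta\in[0,\Delta]$. In case (i), let $\eta=\Delta=0$. In case (ii), let $\Delta=d$, and let $\eta$ have density proportional to $e^{-\gamma y}$ on $[0,d]$.

For a finite signed measure $A$ on $[0,\infty)$, put $T_A(x)=\mathbf EA(x-\eta,\infty)$, and write $T=T_F$. Then
$$T(x-t)\sim e^{\gamma t}T(x)\quad\text{for every }t. \tag{17}$$
In case (i), this is Proposition 2. In case (ii), Proposition 2 gives $F\{x\}\sim(e^{\gamma d}-1)\overline F(x)$ at lattice points $x$. Hence, uniformly in $t\in[0,d)$,
$$T(x+t)=\overline F(x)+F\{x\}\mathbf P\{\eta>t\}\sim e^{\gamma(d-t)}\overline F(x),$$
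and (17) follows.

It suffices to prove that
$$T_{F*F}\sim2\varphi T. \tag{18}$$
In case (i), this is the remaining part of (2). In case (ii), evaluating (18) at $x+r+d$ gives $\overline{F*F}(x+r)\sim2e^{-\gamma r}\varphi\overline F(x)$ for $x\in r+d\mathbf Z$. Taking differences then shows that $F\in\mathcal S_{\rm lattice}(\gamma)$.

All measures below satisfy $|A|(x,\infty)=O(\overline F(x))$, a property preserved by convolution. Put $\widehat A=\int e^{\gamma y}A(dy)$. Write $A\preceq0$ if $\widehat A=0$ and $\limsup T_A/T\le0$. Call $A$ *regular* if
$$T_A(x-t)-e^{\gamma t}T_A(x)=o(T(x))\quad\text{for every }t\ge0.$$
Let $\delta_t$ be the unit mass at $t$, let $F_L$ be the restriction of $F$ to $(L,\infty)$, and put $D=F-\varphi\delta_0$.

**Lemma 3.** (i) *If $A\preceq0$, then $A*F_L\preceq0$ for every $L$, and $A*F\preceq0$.*

(ii) *If $A$ is regular, then so are $A*F$ and $A*D$, and, for $j\ge1$,*
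$$T_{A*F_L^{*j}}=\sum_{i=0}^j\binom ji\widehat{F_L}^{\,j-i}\,T_{A*D^{*i}}+o(T). \tag{19}$$

(iii) *If $A$ is regular and $A\preceq0$, then $A*D\preceq0$.*

**Proof.** (i) Given $\varepsilon>0$, take $M$ so large that $T_A\le\varepsilon T$ on $[M,\infty)$. Let $A'$ and $A''$ be the restrictions of $A$ to $[0,M]$ and $(M,\infty)$. By (17), $T_{A'*F_L}/T\to\widehat{A'}$, and $\widehat{A'}\to0$ as $M\to\infty$.

Next, $T_{A''}=T_A$ on $[M+\Delta,\infty)$, and $T_{A''}\le C\overline F(M)$ everywhere. Hence, for large $x$,
$$T_{A''*F_L}(x)\le\varepsilon T_{F*F}(x)+C\overline F(M)\overline F(x-M-\Delta)\le C\bigl(\varepsilon+e^{\gamma M}\overline F(M)\bigr)T(x).$$
As $\varphi<\infty$, we have $e^{\gamma M}\overline F(M)\to0$. This proves (i), since $F_L=F$ for $L<0$.

(ii) Regularity of $A$ means that $\pm(\delta_t*A-e^{\gamma t}A)\preceq0$ for all $t\ge0$. By (i), this property passes to $A*F$ and to $A*F_L$, and hence also to $A*D$. Dominated convergence gives $T_{A*(F-F_L)}=(\varphi-\widehat{F_L})T_A+o(T)$, which is (19) for $j=1$. The general case follows by induction, because convolution is commutative.

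(iii) By (i) and (19) with $j=1$, we have $\limsup T_{A*D}/T\le C\widehat{F_L}$. Let $L\to\infty$. ∎

The measures $\delta_0$ and $F$ are regular. So are all the $F^{*k}$ and $D^{*k}$, by Lemma 3, and so is $H$, because $T_H\sim cT$. Put
$$\alpha=\limsup_{x\to\infty}T_{D*D}(x)/T(x)=\limsup_{x\to\infty}T_{F*F}(x)/T(x)-2\varphi.$$
Starting from $-D\preceq0$ and $D*D-\alpha D\preceq0$, Lemma 3(iii) gives
$$-D^{*k}\preceq0,\qquad D^{*(k+1)}-\alpha D^{*k}\preceq0,\qquad k\ge1. \tag{20}$$
In particular, $\liminf T_{D*D}/T\ge0$. Thus (18) will follow once we show that $\alpha=0$.

Write $H=H_m+H^m$, where $H_m=\sum_{n\le m}p_nF^{*n}$. Since $F=\varphi\delta_0+D$,
$$H_m=\sum_{k=0}^ma_{k,m}D^{*k},\qquad a_{k,m}=\mathbf E\Bigl\{\binom\tau k\varphi^{\tau-k};\ \tau\le m\Bigr\}.$$
Let $a_k=\lim_ma_{k,m}\in[0,\infty]$. Consider any sequence tending to infinity along which all the limits $\mu_k=\lim T_{D^{*k}}/T$, $k\ge1$, exist. Then $\mu_1=1$ and $0\le\mu_{k+1}\le\alpha\mu_k$ by (20). Since $T_{H_m}\le T_H$,
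$$\sum_{k\ge1}a_{k,m}\mu_k\le c\quad\text{for all }m. \tag{21}$$
Every sequence has such a subsequence, so
$$\limsup T_{D^{*k}}/T\le c/a_k\quad\text{whenever }a_k>0. \tag{22}$$
Now fix a sequence for which $\mu_2=\alpha$.

*Case 1: condition* (3) *holds.* Theorem A gives $c=a_1$. Since $a_2>0$, inequality (21) forces $\alpha=0$.

*Case 2: condition* (3) *fails.* Then $\sum_ka_k\varepsilon^k=\mathbf E(\varphi+\varepsilon)^\tau=\infty$ for every $\varepsilon>0$. Hence all the $a_k$ are positive, and $\limsup a_k^{1/k}=\infty$. We first show that
$$\varepsilon_m:=\inf_L\limsup_{x\to\infty}T_{H^m*F_L}(x)/T(x)\to0\quad\text{as }m\to\infty. \tag{23}$$

Let $\pi$ be the fraction of $\xi_1,\ldots,\xi_{\tau+1}$ that exceed $L$, and let $E=\{\tau>m,\ S_{\tau+1}+\eta>x\}$. Then $\mathbf P(E)\le T_{H*F}(x)\le CT(x)$. For $j\le m$, exchangeability gives $T_{H^m*F_L}(x)=\mathbf E\{\pi;E\}$ and
$$\mathbf E\{((\pi-j/m)^+)^j;E\}\le\mathbf P\{E,\ \xi_1,\ldots,\xi_j>L\}\le T_{H*F_L^{*j}}(x)\le CT_{F*F_L^{*j}}(x).$$
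By (19), (20) and (22),
$$\limsup_{L\to\infty}\limsup_{x\to\infty}\frac{T_{F*F_L^{*j}}(x)}{T(x)}\le\limsup_{x\to\infty}\frac{T_{D^{*(j+1)}}(x)+\varphi T_{D^{*j}}(x)}{T(x)}\le\frac{(\alpha+\varphi)c}{a_j}.$$
Hölder's inequality now gives $\varepsilon_m\le Cj/m+Ca_j^{-1/j}$, with $C$ independent of $j$ and $m$. This proves (23).

The measure $A=H-\widehat H\delta_0-cD$ is regular, and $\pm A\preceq0$. By Lemma 3(iii), $T_{A*D}=o(T)$; that is,
$$cT_{D*D}=\sum_{k\ge1}a_{k,m}T_{D^{*(k+1)}}+T_{H^m*D}-\widehat{H^m}\,T+o(T).$$
The measure $H^m$ is positive and regular, so (19) gives $T_{H^m*D}\le T_{H^m*F_L}+o(T)$. Passing to the limit along our sequence, we get
$$c\alpha\le\sum_{k\ge1}a_{k,m}\mu_{k+1}+\varepsilon_m.$$
Together with (21), this yields
$$\sum_{k\ge1}a_{k,m}(\alpha\mu_k-\mu_{k+1})\le\varepsilon_m.$$
Every term is non-negative. Letting $m\to\infty$, we conclude that $\mu_k=\alpha^{k-1}$ for all $k$. If $\alpha>0$, then (21) implies $\mathbf E(\varphi+\alpha)^\tau\le a_0+c\alpha<\infty$, contrary to the assumption of Case 2. Hence $\alpha=0$, and Theorem 1 is proved. ∎

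## 6. Proof of Theorem 2

Write $H=F^{*\tau}$. For fixed $m$ and $x>b'm$,
$$\overline H(x)\ge\sum_{n\le m}\mathbf P\{\tau=n\}\overline{F^{*n}}(x)+\mathbf P\{b'\tau>x\}\inf_{n>x/b'}\mathbf P\{S_n>b'n\}.$$
The infimum tends to $1$ by the law of large numbers, and $\liminf\overline{F^{*n}}/\overline F\ge n$. Letting $x\to\infty$ and then $m\to\infty$ gives the lower bound.

For the upper bound, it suffices to prove the last assertion of the theorem, with $\mathbf E\tau<\infty$. As in [11] and [3], we compare truncated moments. Here a single exponential weight suffices, with the exponent adjusted to the truncation level.

For $t>0$, define $\lambda=\lambda(t)>0$ by
$$\int_0^te^{\lambda x}\overline F(x)\,dx=b.$$
This is possible because $b>\mathbf E\xi$. Since $F$ is heavy-tailed, $\lambda(t)\to0$ as $t\to\infty$. We have $\mathbf Ee^{\lambda\min(\xi,t)}=1+\lambda b\le e^{\lambda b}$, and $\min(S_n,t)\le\sum_{i\le n}\min(\xi_i,t)$. Therefore
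$$\mathbf Ee^{\lambda\min(S_n,t)}\le e^{\lambda\min(bn,t)}\quad\text{for all }n.$$
Averaging over $\tau$ and integrating by parts, we obtain
$$\int_0^te^{\lambda x}\overline H(x)\,dx\le\int_0^te^{\lambda x}\mathbf P\{b\tau>x\}\,dx.$$

Take any $c'<\liminf\overline H/\overline F$, and put
$$g(x)=\mathbf P\{b\tau>x\}-\overline H(x)+(c'-\ell)\overline F(x).$$
Then $\int_0^te^{\lambda x}g(x)\,dx\ge(c'-\ell)b$ for all $t$, while $g(x)\le Ce^{-\varepsilon x}$ for all $x\ge0$. Fatou's lemma, as $t\to\infty$, gives
$$(c'-\ell)b\le\int_0^\infty g(x)\,dx=(b-\mathbf E\xi)\mathbf E\tau+(c'-\ell)\mathbf E\xi.$$
Thus $c'\le\mathbf E\tau+\ell$. ∎

## 7. Local probabilities

For $\tau=2$, Foss and Korshunov [7, Theorem 8] proved the next statement under the additional condition $\liminf F\{n-1\}/F\{n\}\ge e^{\widehat\gamma}$. Theorem 1 removes it, for light and heavy tails alike.

**Theorem 3.** *Let $F$ be concentrated on the non-negative integers, with $F\{n\}>0$ for all large $n$, and let $\mathbf P\{\tau\ge2\}>0$. If $F^{*\tau}\{n\}/F\{n\}$ has a finite limit, then $\widehat\gamma<\infty$, $\varphi(\widehat\gamma)<\infty$ and*
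$$F\{n+1\}/F\{n\}\to e^{-\widehat\gamma},\qquad F*F\{n\}/F\{n\}\to2\varphi(\widehat\gamma).$$

**Proof.** Put $\psi=\varphi(-1)$ and $\widetilde F\{n\}=e^{-n}F\{n\}/\psi$. Let $\mathbf P\{\nu=k\}=\psi^k\mathbf P\{\tau=k\}/\mathbf E\psi^\tau$. Then $\widetilde F^{*\nu}\{n\}=e^{-n}F^{*\tau}\{n\}/\mathbf E\psi^\tau$. Hence $\widetilde F^{*\nu}\{n\}/\widetilde F\{n\}$ has a finite limit, and so does the corresponding ratio of tails.

The distribution $\widetilde F$ has span $1$ and critical exponent $\widehat\gamma+1>0$. By Theorem 1(ii), $\widetilde F\in\mathcal S_{\rm lattice}(\widehat\gamma+1)$. Rewriting this in terms of $F$ gives the assertion. ∎

## 8. Compound Poisson distributions and branching processes

In this section $F$ is non-lattice. For Poisson $\tau$, condition (3) holds as soon as $\varphi(\widehat\gamma)<\infty$. Theorems 1 and A, together with the classical converse quoted before (3), give the following extension of [3, Theorem 6 and Corollary 2].

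**Corollary 1.** *Let $H=e^{-t}\sum_{n\ge0}t^nF^{*n}/n!$, where $t>0$. Then $\overline H(x)/\overline F(x)$ has a finite limit if and only if $F\in\mathcal S(\widehat\gamma)$. In that case, the limit is $te^{t(\varphi(\widehat\gamma)-1)}$.*

Finally, consider an age-dependent branching process with lifetime distribution $F$ and offspring mean $A\in(0,1)$. Its expected size at time $t$ is $\mathbf EZ(t)=\overline{F^{*\tau}}(t)$, where $\mathbf P\{\tau=n\}=(1-A)A^{n-1}$, $n\ge1$; see [3, Section 11], which treats heavy-tailed lifetimes.

**Corollary 2.** *The ratio $\mathbf EZ(t)/\overline F(t)$ has a finite limit if and only if $F\in\mathcal S(\widehat\gamma)$ and $A\varphi(\widehat\gamma)<1$. In that case, the limit is $(1-A)/(1-A\varphi(\widehat\gamma))^2$.*

**Proof.** If a finite limit exists, Lemma 1(iii) gives $A\varphi(\widehat\gamma)<1$, which is (3) for this $\tau$. Now apply Theorems 1 and A. The converse is the classical result quoted before (3). ∎
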